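\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\con}{\subseteq}
\newcommand{\emp}{\varnothing}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fii}{\varphi}
\newcommand{\nec}{\square}
\newcommand{\pos}{\lozenge}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFm}{\mathrm{ZF}^{-}}
\newcommand{\Fn}{\mathrm{Fn}}

\title[The modal logic of $\sigma$-centered forcing]{A short proof that the modal logic of\\ $\sigma$-centered forcing is $\mathsf{S4.2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

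\begin{abstract}
Ya'ar proved that if ZFC is consistent, then the ZFC-provable principles of $\sigma$-centered forcing are exactly $\mathsf{S4.2}$. We give a short proof of this theorem from a single family of buttons, all pushed by almost disjoint coding. No preparatory forcing is needed, so the proof also determines the modal logic of $\sigma$-centered forcing over $L$. The same buttons show that the modal logic of Knaster forcing is $\mathsf{S4.2}$.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Hamkins and L\"owe \cite{MLF} showed that if ``necessarily'' is read as ``in every forcing extension'', then the modal principles provable in $\ZFC$ are those of $\mathsf{S4.2}$. With Leibman \cite{StC} they developed tools for treating restricted classes of forcing notions, and Ya'ar \cite{Yaar} proved that $\sigma$-centered forcing gives $\mathsf{S4.2}$ as well. The purpose of this paper is to give a simpler proof of Ya'ar's theorem (theorem \ref{thm:main}).

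The difficulty lies in the upper bound. The proof in \cite{Yaar} first prepares a ground model by Cohen forcing and Easton coding. Over this model it builds $\omega$ independent buttons, which are pushed by destroying the genericity of Cohen reals. Since all of them can be pushed at once, a second construction, using a diagonal intersection of clubs in $\omega_2$, supplies so-called $n$-switches. These are not known to be independent of the buttons, so a new labeling theorem is needed to combine the two.

We replace all of this by one family of $\omega_2$ buttons over $L$. We fix sufficiently generic sets $A_\xi\con\omega_1$ in $L$, and let the $\xi$-th button say, roughly, that $A_\xi$ can be recovered from a real and finitely many of the other sets. A single lemma (lemma \ref{lem:key}) shows both that the buttons are independent and that a $\sigma$-centered forcing pushes only boundedly many of them. The first few buttons then select a cluster in a Kripke model, and the supremum of the pushed ones selects a world in that cluster.

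Two ideas come from the works above. The buttons of \cite[\S3.2]{Yaar} are also stated relative to a real and the remaining coordinates, and their independence is also proved by passing from a real to a countable name for it. The use of a long family of buttons to move inside clusters is from \cite[theorem 15]{StC}; see also \cite[\S1]{Yaar}. No result of \cite{Yaar} is assumed here. Apart from standard facts on forcing and constructibility, we quote only theorem \ref{thm:complete}, which belongs to pure modal logic.

Section \ref{sec:centered} contains the basic facts on $\sigma$-centered forcing and the lower bound. The upper bound is proved in section \ref{sec:control}. In section \ref{sec:general} we answer two questions from \cite{Yaar}. For forcing we follow \cite{Kunen}.

\subsection{The modal logic of forcing}

The theory $\mathsf{S4.2}$ is obtained by closing the tautologies and the axioms
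\[
\begin{array}{cl}
\mathrm{K} & \nec(\fii\to\psi)\to(\nec\fii\to\nec\psi)\\
\mathrm{Dual} & \pos\fii\leftrightarrow\neg\nec\neg\fii\\
\mathrm{T} & \nec\fii\to\fii\\
4 & \nec\fii\to\nec\nec\fii\\
.2 & \pos\nec\fii\to\nec\pos\fii
\end{array}
\]
under modus ponens, substitution and necessitation. A \emph{cluster} of a preorder is an equivalence class of the relation $w\leq u\leq w$. A preorder is a \emph{pre-Boolean algebra} if its clusters form a Boolean algebra under the induced order.

\begin{thm}[{\cite[theorem 11]{MLF}}]\label{thm:complete}
Every modal formula outside $\mathsf{S4.2}$ fails at some world of a Kripke model whose frame is a finite pre-Boolean algebra.
\end{thm}

Let $\Gamma$ be a definable class of forcing notions. For a sentence $\psi$ of set theory, $\pos\psi$ says that some condition of some poset in $\Gamma$ forces $\psi$, and $\nec\psi$ is $\neg\pos\neg\psi$. An \emph{instance} of a modal formula is the sentence obtained by substituting sentences of set theory for its variables and reading $\pos$ and $\nec$ in this way.

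\begin{defn}
A modal formula is a \emph{$\ZFC$-provable principle of $\Gamma$-forcing} if $\ZFC$ proves all its instances. The set of these formulas is denoted $\mathsf{MLF}(\Gamma)$. The \emph{modal logic of $\Gamma$-forcing over} a model $W$ is the set of formulas all of whose instances hold in $W$.
\end{defn}

As usual, statements about generic extensions abbreviate statements about the forcing relation, so the existence of countable transitive models of $\ZFC$ is not assumed.

\section{$\sigma$-centered forcing}\label{sec:centered}

A subset of a poset is \emph{centered} if each of its finite subsets has a lower bound in the poset. A poset is \emph{$\sigma$-centered} if it is covered by countably many centered sets, which we may take to be upward closed. Such a poset is c.c.c., and it stays $\sigma$-centered in every extension. Everything in this section is well known (cf.\ \cite[\S2]{Yaar}), and we include the short proofs.

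\begin{lem}\label{lem:basic}
Let $\p$ be $\sigma$-centered.
\begin{enumerate}
\item If $\p$ forces that $\dot\q$ is $\sigma$-centered, then $\p*\dot\q$ is $\sigma$-centered.
\item $\p$ is forcing equivalent to a c.c.c.\ poset of size at most $2^{\aleph_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\p=\bigcup_{i<\omega}P_i$ with each $P_i$ centered and upward closed.

(1) Let $\langle\dot Q_k\mid k<\omega\rangle$ name a cover of $\dot\q$ by centered sets. Each of the sets $\{\langle p,\dot q\rangle\mid p\in P_i,\ p\Vdash\dot q\in\dot Q_k\}$ is centered. Their union is dense, so their upward closures cover $\p*\dot\q$.

(2) Two conditions are compatible iff some $P_i$ contains both. Hence the set $\{i\mid p\in P_i\}$ determines the class of $p$ in the separative quotient of $\p$.
\end{proof}

\begin{thm}\label{thm:lower}
Every formula of $\mathsf{S4.2}$ is a $\ZFC$-provable principle of $\sigma$-centered forcing.
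\end{thm}

\begin{proof}
The provable principles are closed under the three rules, and contain K and Dual. Axiom T holds because the trivial poset is $\sigma$-centered, and axiom 4 holds by lemma \ref{lem:basic}(1). For .2, let $\p$ and $\q$ be $\sigma$-centered, let $p\in\p$ force $\nec\psi$, and let $H\con\q$ be generic over $V$. Take $G\con\p$ generic over $V[H]$ with $p\in G$. Then $V[H][G]=V[G][H]$ is a $\sigma$-centered extension both of $V[G]$ and of $V[H]$. So it satisfies $\psi$, and $V[H]\vDash\pos\psi$.
\end{proof}

\subsection{Almost disjoint forcing}

We recall the coding of Jensen and Solovay \cite{JS}. Let $\langle r_\alpha\mid\alpha<\omega_1^L\rangle$ list $2^\omega\cap L$ in the order $<_L$, and put $d_\alpha=\{r_\alpha{\restriction}n\mid n<\omega\}$. These are infinite subsets of $2^{<\omega}$ with pairwise finite intersections.

\begin{defn}
For $A\con\omega_1^L$, the poset $\q_A$ consists of the pairs $\langle s,E\rangle$ with $s\con2^{<\omega}$ and $E\con A$ both finite. We let $\langle s',E'\rangle\leq\langle s,E\rangle$ if $s\con s'$, $E\con E'$ and $s'\smallsetminus s$ is disjoint from $\bigcup_{\alpha\in E}d_\alpha$.
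\end{defn}

\begin{lem}\label{lem:coding}
$\q_A$ is $\sigma$-centered, and it adds a set $x\con2^{<\omega}$ such that
\[
A=\{\alpha<\omega_1^L\mid x\cap d_\alpha\text{ is finite}\}.
\]
\end{lem}

\begin{proof}
The conditions with a given first coordinate form a centered set. Let $x$ be the union of the first coordinates in the generic filter. If $\alpha\in A$, the filter contains some $\langle s,E\rangle$ with $\alpha\in E$, and then $x\cap d_\alpha\con s$. If $\alpha\notin A$, then $d_\alpha\smallsetminus\bigcup_{\beta\in E}d_\beta$ is infinite for each condition $\langle s,E\rangle$. So for every $n$ the conditions with $|s\cap d_\alpha|\geq n$ are dense.
\end{proof}

\section{Control statements for $\sigma$-centered forcing}\label{sec:control}

Our ground model is $L$. All its extensions considered below are c.c.c., so $\omega_1$ and $\omega_2$ always have their values in $L$. We first choose the sets $A_\xi$, then define the buttons, and finally use them to label Kripke models.

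\subsection{The ground model}

Let $\ZFm$ be $\mathrm{ZF}$ without Power Set, formulated with Collection and Separation (see \cite{GHJ}). We use two standard facts about a transitive set $N\vDash\ZFm$.

First, the basic theory of forcing with a poset $\p\in N$ applies to $N$. That is, a generic extension $N[G]$ is the least transitive model of $\ZFm$ including $N\cup\{G\}$, the product lemma holds, and the forcing relation for atomic formulas is absolute between $N$ and the universe.

Second, if $a\in N$ and $\delta=N\cap\mathrm{Ord}$, then $L_\delta(a)\con N$ and $L_\delta(a)\vDash\ZFm$. Here $L_0(a)$ is the transitive closure of $\{a\}$.

\begin{defn}
$M(a_1,\dots,a_k)$ is the least transitive model of $\ZFm$ that has $\omega_1,a_1,\dots,a_k$ as elements.
\end{defn}

Indeed, let $a=\{\omega_1,a_1,\dots,a_k\}$. Then $a$ belongs to $H(\theta)\vDash\ZFm$ for large regular $\theta$. By the second fact there is a least $\delta$ with $L_\delta(a)\vDash\ZFm$, and this $L_\delta(a)$ is the required model. In particular, $M(a_1,\dots,a_k)$ does not change when we pass to a c.c.c.\ extension. Each of these models contains $\langle d_\alpha\mid\alpha<\omega_1\rangle$, which is definable over $L_{\omega_1}$. Hence, for $A$ and $x$ as in lemma \ref{lem:coding},
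\begin{equation}\label{eq:coding}
\q_A\in M(A)\qquad\text{and}\qquad A\in M(x).
\end{equation}

Now work in $L$. Let $\langle N_\xi\mid\xi<\omega_2\rangle$ list in increasing order the models $L_\gamma\prec L_{\omega_2}$ with $\omega_1<\gamma<\omega_2$. They satisfy $\ZFm$, contain the poset $\mathbb{C}=2^{<\omega_1}$, and have union $L_{\omega_2}$. Identify a generic filter on $\mathbb{C}$ with the subset of $\omega_1$ that it determines. Since $\mathbb{C}$ is countably closed and $|N_\xi|=\aleph_1$, we can meet the dense sets in $N_\xi$ one at a time. So we may define
\[
A_\xi=\text{the $<_L$-least subset of $\omega_1$ that is $\mathbb{C}$-generic over $N_\xi$}.
\]
As $N_\xi\in N_{\xi+1}\prec L_{\omega_2}$, we have $A_\xi\in N_{\xi+1}$. For finite $F\con\omega_2$ write $A_F=\{A_\eta\mid\eta\in F\}$.

\begin{lem}\label{lem:free}
If $a\in N_\xi$ and $F\con\omega_2\smallsetminus\{\xi\}$ is finite, then $A_\xi\notin M(a,A_F)$.
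\end{lem}

\begin{proof}
Let $\eta_1<\dots<\eta_k$ be the elements of $F$ above $\xi$. Each $A_{\eta_i}$ is generic over $N_{\eta_i}$, and hence over its submodel $N_\xi[A_\xi][A_{\eta_1}]\cdots[A_{\eta_{i-1}}]$. By the product lemma, $A_\xi$ is generic over $N=N_\xi[A_{\eta_1}]\cdots[A_{\eta_k}]$, so $A_\xi\notin N$. But $N_\xi$ contains $a$ and every $A_\eta$ with $\eta<\xi$, so $M(a,A_F)\con N$.
\end{proof}

\subsection{The buttons}

Call a set \emph{small} if it is a countable subset of $L_{\omega_1}$, or equivalently a subset of $L_\alpha$ for some $\alpha<\omega_1$. We use small sets in place of reals only to avoid coding. Note that the small sets of $L$ are elements of $L_{\omega_1}$, and so of every $N_\xi$.

\begin{defn}
For $\xi<\omega_2$, let $b(\xi)$ be the statement
\[
A_\xi\in M(x,A_F)\text{ for some small $x$ and some finite $F\con\omega_2\smallsetminus\{\xi\}$}.
\]
For a c.c.c.\ extension $U$ of $L$, let $S^U=\{\xi<\omega_2\mid U\vDash b(\xi)\}$.
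\end{defn}

The statements $b(\xi)$ are our buttons, and $S^U$ records which of them are pushed in $U$. The sequence $\langle A_\xi\mid\xi<\omega_2\rangle$ is defined in $L$ without parameters, so one parameter-free formula defines $S^U$ in every $U$. The reason for allowing $F$ is that once $A_0\mathbin{\triangle}A_1$, say, has been coded by a real, we can no longer code $A_0$ without coding $A_1$. With our definition, both buttons already count as pushed in that situation.

The next lemma is a form of Solovay's argument \cite{Solovay} that mutually generic extensions have no new set of ordinals in common.

\begin{lem}\label{lem:key}
Let $U$ be a c.c.c.\ extension of $L$, and let $a,A\in U$ with $A\con\omega_1$. Let $\p$ be a c.c.c.\ poset of $U$ whose conditions lie in $L_{\omega_1}$, and let $G\con\p$ be generic over $U$. If $A\in M(x,a)$ for some small $x\in U[G]$, then $A\in M(y,\p,a)$ for some small $y\in U$.
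\end{lem}

\begin{proof}
Fix $\alpha<\omega_1$ with $x\con L_\alpha$, and take a nice name
\[
y=\{\langle\check u,p\rangle\mid u\in L_\alpha,\ p\in D_u\}\in U
\]
for $x$, where each $D_u$ is an antichain. Then $y\con L_{\omega_1}$, and $y$ is countable in $U$ by the c.c.c., so $y$ is small.

Let $N=M(y,\p,a)$. As $N\con U$, the filter $G$ is generic over $N$. The model $N[G]$ contains $x$ and $a$, so $A\in M(x,a)\con N[G]$. Take a name $\tau\in N$ with $\tau_G=A$. Since $A\in U$, some $p\in G$ forces over $U$ that $\tau=\check A$. Thus
\[
A=\{\beta<\omega_1\mid p\Vdash\check\beta\in\tau\}.
\]
Forcing for atomic formulas is absolute to $N$, so $A\in N$ by Separation.
\end{proof}

\begin{prop}\label{prop:buttons}
Let $U$ be a c.c.c.\ extension of $L$.
\begin{enumerate}
\item $S^L=\emp$, and $S^U\con S^{U'}$ for every c.c.c.\ extension $U'$ of $U$.
\item For each $\eta<\omega_2$ there is a $\sigma$-centered extension $U'$ of $U$ such that $S^{U'}=S^U\cup\{\eta\}$.
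\item If $U$ is a $\sigma$-centered extension of $L$, then $S^U$ is bounded in $\omega_2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Every small set of $L$ lies in every $N_\xi$, so $S^L=\emp$ by lemma \ref{lem:free}. Witnesses $x,F$ for $b(\xi)$ in $U$ are still witnesses in $U'$.

(2) Let $U'$ be an extension of $U$ by $\q_{A_\eta}$. Then $\eta\in S^{U'}$ by \eqref{eq:coding}, and $S^U\con S^{U'}$ by (1). Suppose that $\xi\neq\eta$ and that $x,F$ witness $b(\xi)$ in $U'$. By lemma \ref{lem:key} and \eqref{eq:coding}, there is a small $y\in U$ with
\[
A_\xi\in M(y,\q_{A_\eta},A_F)\con M(y,A_{F\cup\{\eta\}}).
\]
Since $\xi\notin F\cup\{\eta\}$, this shows that $\xi\in S^U$.

(3) By lemma \ref{lem:basic}(2) and CH in $L$, the model $U$ is an extension of $L$ by a c.c.c.\ poset $\p$ whose conditions are countable ordinals. Then $\p\in L_{\omega_2}$, so $\p\in N_\zeta$ for some $\zeta<\omega_2$. Suppose that $x,F$ witness $b(\xi)$ in $U$. Lemma \ref{lem:key}, applied over $L$, gives a small $y\in L$ with $A_\xi\in M(y,\p,A_F)$. If $\xi\geq\zeta$, then $\langle y,\p\rangle\in N_\xi$, contrary to lemma \ref{lem:free}. So $S^U\con\zeta$.
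\end{proof}

\subsection{The labeling}

It remains to translate a Kripke model into set theory. This is the method of \cite{MLF} and \cite[lemma 9]{StC}, which we carry out directly.

\begin{thm}[Ya'ar]\label{thm:main}
If $\ZFC$ is consistent, then a modal formula is a $\ZFC$-provable principle of $\sigma$-centered forcing iff it belongs to $\mathsf{S4.2}$.
\end{thm}

\begin{proof}
By theorem \ref{thm:lower}, and since $\ZFC+V{=}L$ is consistent, it suffices to show that each $\fii\notin\mathsf{S4.2}$ has an instance that fails in $L$.

By theorem \ref{thm:complete}, $\fii$ fails at a world $w_0$ of a Kripke model $\K$ on a finite pre-Boolean algebra. Discard the worlds that are not accessible from $w_0$. The remaining clusters are ordered like the subsets of some $m<\omega$. Fix $n$ at least as large as every cluster, and list the cluster corresponding to $C\con m$ as $w^C_0,\dots,w^C_{n-1}$, allowing repetitions, with $w^\emp_0=w_0$. Thus $w^C_i\leq w^D_j$ iff $C\con D$.

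Let $U$ be a $\sigma$-centered extension of $L$. By lemma \ref{lem:basic}(1), so is every $\sigma$-centered extension of $U$. Let $\rho^U$ be the least ordinal with $S^U\con\rho^U$, write $\rho^U=\omega\cdot\alpha+k$ with $k<\omega$, and put
\[
w(U)=w^{\,S^U\cap m}_{\,k\bmod n}.
\]
For each world $w$ there is a sentence $\Phi_w$ that holds in $U$ iff $w(U)=w$. Also $w(L)=w_0$. We claim that
\begin{equation}\label{eq:label}
\{w(U')\mid U'\text{ is a $\sigma$-centered extension of }U\}=\{u\mid w(U)\leq u\}.
\end{equation}
The inclusion from left to right follows from proposition \ref{prop:buttons}(1). For the other one, let $u=w^D_j$ with $S^U\cap m\con D$. By proposition \ref{prop:buttons}(3) there is an infinite limit ordinal $\lambda<\omega_2$ with $S^U\con\lambda$. Choose $l<\omega$ with $l+1\equiv j\pmod n$. Finitely many applications of proposition \ref{prop:buttons}(2) give a $\sigma$-centered extension $U'$ of $U$ with
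\[
S^{U'}=S^U\cup D\cup\{\lambda+l\}.
\]
Then $S^{U'}\cap m=D$ and $\rho^{U'}=\lambda+l+1$, so $w(U')=u$. This proves \eqref{eq:label}.

For a modal formula $\chi$, let $\chi^*$ be the instance in which each variable $q$ is replaced by $\bigvee\{\Phi_w\mid\K,w\vDash q\}$. By induction on $\chi$, for all $\sigma$-centered extensions $U$ of $L$,
\[
U\vDash\chi^*\iff\K,w(U)\vDash\chi.
\]
Indeed, this holds for variables by definition, the Boolean steps are immediate, and the step for $\pos$ is \eqref{eq:label}. Since $\fii$ fails at $w_0=w(L)$, we conclude that $L\vDash\neg\fii^*$.
\end{proof}

\section{Generalizations and open questions}\label{sec:general}

\subsection{Forcing over $L$}

Ya'ar \cite[\S4.1]{Yaar} asked for the modal logic of $\sigma$-centered forcing over $L$, and showed that it lies between $\mathsf{S4.2}$ and $\mathsf{S5}$. The instances constructed above fail in $L$ itself, which answers the question.

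\begin{cor}
Over any model of $\ZFC+V{=}L$, the modal logic of $\sigma$-centered forcing is $\mathsf{S4.2}$.
\end{cor}

\subsection{Related forcing classes}

Following \cite{StC}, call a class $\Gamma$ \emph{transitive} if it is closed under two-step iterations, and \emph{persistent} if its members remain in $\Gamma$ in every $\Gamma$-extension. Let $\Fn(I,2)$ be the poset of finite partial functions from $I$ to $2$. We assume from now on that $\ZFC$ is consistent.

\begin{thm}\label{thm:general}
Suppose that, provably in $\ZFC$, the class $\Gamma$ is a transitive and persistent class of c.c.c.\ posets that contains all $\sigma$-centered posets. Suppose also that $\ZFC$ proves one of the following:
\begin{enumerate}
\item every member of $\Gamma$ is forcing equivalent to a poset of size at most $2^{\aleph_0}$;
\item $\Fn(\kappa,2)\in\Gamma$ for every cardinal $\kappa$.
\end{enumerate}
Then both $\mathsf{MLF}(\Gamma)$ and the modal logic of $\Gamma$-forcing over $L$ equal $\mathsf{S4.2}$.
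\end{thm}

\begin{proof}
The proof of theorem \ref{thm:lower} gives the lower bound. In case (1), the proofs of proposition \ref{prop:buttons}(3) and theorem \ref{thm:main} apply to $\Gamma$-extensions without change.

In case (2), we repeat the proof of theorem \ref{thm:main}, but define $\rho^U$ by $U\vDash2^{\aleph_0}=\aleph_{1+\rho^U}$. (The size of the continuum is used in the same way in \cite[\S4.2]{Yaar}.) Again $\rho^L=0$, and only the inclusion from right to left in \eqref{eq:label} needs a new argument. Given $u=w^D_j$, use proposition \ref{prop:buttons}(2) to extend $U$ to $U_1$ with $S^{U_1}\cap m=D$. Say $U_1$ is an extension of $L$ by $\p\in\Gamma$. Choose an infinite limit ordinal $\lambda$ with $|\p|\leq\aleph_\lambda$, and $l<\omega$ with $l+1\equiv j\pmod n$. Let $U'$ be an extension of $U_1$ by $\Fn(\kappa,2)$, where $\kappa=\aleph_{\lambda+l+1}$. Counting nice names in $L$ shows that $U'\vDash2^{\aleph_0}=\kappa$, so $\rho^{U'}=\lambda+l+1$.

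It remains to see that $S^{U'}\con S^{U_1}$. Let $x,F$ witness $b(\xi)$ in $U'$. A nice name for $x$ involves only countably many coordinates, so $x$ lies in an extension of $U_1$ by $\Fn(\omega,2)$. By lemma \ref{lem:key} there is a small $y\in U_1$ with $A_\xi\in M(y,\Fn(\omega,2),A_F)=M(y,A_F)$. So $\xi\in S^{U_1}$.
\end{proof}

Let $n\geq2$. A set of conditions is \emph{$n$-linked} if any $n$ of them have a lower bound, and a poset is \emph{$\sigma$-$n$-linked} if it is covered by countably many such sets. A poset has \emph{property $\mathrm{K}_n$} (respectively, \emph{pre-caliber $\omega_1$}) if every $\omega_1$-sequence of conditions has an uncountable subsequence that is $n$-linked (respectively, centered). Property $\mathrm{K}_2$ is the Knaster property.

The first part of the next corollary was proved for $\mathsf{MLF}(\Gamma)$ in \cite[\S4.2]{Yaar}. The second part answers a question asked there, where these logics were placed between $\mathsf{S4.2}$ and $\mathsf{S4.3}$.

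\begin{cor}
The conclusion of theorem \ref{thm:general} holds for the following classes:
\begin{enumerate}
\item the $\sigma$-$n$-linked posets, for a fixed $n$ or for all $n$ at once;
\item the posets with property $\mathrm{K}_n$ for a fixed $n$, and those of pre-caliber $\omega_1$.
\end{enumerate}
\end{cor}

\begin{proof}
All these classes lie between $\sigma$-centered and c.c.c. The classes in (1) are clearly persistent, and the proof of lemma \ref{lem:basic} works with ``$n$-linked'' in place of ``centered''.

The classes in (2) contain every $\Fn(\kappa,2)$ by the $\Delta$-system lemma. We recall why they are persistent and transitive. Let $\Gamma$ be one of them, let \emph{good} mean $n$-linked or centered as appropriate, and let $\p\in\Gamma$. By the c.c.c., for any conditions $p_\alpha\leq p$ in $\p$ ($\alpha<\omega_1$), some extension of $p$ forces that $\{\alpha\mid p_\alpha\in\dot G\}$ is uncountable.

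For persistence, let $\q\in\Gamma$ and let $p$ force that $\langle\dot q_\alpha\mid\alpha<\omega_1\rangle$ is a sequence in $\check\q$. Choose $p_\alpha\leq p$ forcing $\dot q_\alpha=\check q_\alpha$, and an uncountable $X$ with $\{q_\alpha\mid\alpha\in X\}$ good. Some extension of $p$ forces that $\{\alpha\in X\mid p_\alpha\in\dot G\}$ is uncountable, and this set indexes a good subsequence.

For transitivity, let $\p$ force $\dot\q\in\Gamma$, and let $\langle p_\alpha,\dot q_\alpha\rangle\in\p*\dot\q$ for $\alpha<\omega_1$. There are $p$ and $\dot X$ such that $p$ forces that $\dot X$ is an uncountable subset of $\{\alpha\mid p_\alpha\in\dot G\}$ and that $\{\dot q_\alpha\mid\alpha\in\dot X\}$ is good. For uncountably many $\alpha$, some $p'_\alpha\leq p,p_\alpha$ forces $\alpha\in\dot X$. Take an uncountable set $Y$ of such $\alpha$ with $\{p'_\alpha\mid\alpha\in Y\}$ good. Then $\{\langle p_\alpha,\dot q_\alpha\rangle\mid\alpha\in Y\}$ is good.
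\end{proof}

Two other questions discussed in \cite[\S4]{Yaar} are not settled by our argument. One asks which modal theories occur as the logic of $\sigma$-centered forcing over some model of $\ZFC$. The other, which goes back to \cite{MLF}, asks for the modal logic of all c.c.c.\ forcing. Axiom .2 is not a provable principle of that class \cite{StC}, so an answer requires labeling frames that are not directed.

\end{document}
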